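\documentclass[11pt, a4paper]{article}
\usepackage{typearea}
\typearea{12}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SVS}{{\rm SVS}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cov}{{\rm cov}}
\newcommand{\diag}{{\rm diag}}

\begin{document}
\title{Proper priors that dominate the singular value shrinkage prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct explicit priors for a normal mean matrix that improve on the singular value shrinkage prior in finite samples.
Their Bayes estimators and Bayesian predictive densities have strictly smaller risk at every value of the parameter, including matrices of low rank.
The class contains proper priors for all $n \times m$ matrices with $m \geq 2$ and $n \geq m+2$, and so gives admissible minimax procedures in all these dimensions.
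We also prove that the double shrinkage prior with the asymptotically optimal exponent is admissible, but fails to dominate the singular value shrinkage prior when $n$ is large.
The proof of dominance rests on a monotonicity property of the largest eigenvalue of a real Wishart matrix.
\end{abstract}

\section{Introduction}
Let $Y \sim {\rm N}_{n,m}(M, v_1 I_n, I_m)$ be an observed matrix and let $\widetilde{Y} \sim {\rm N}_{n,m}(M, v_2 I_n, I_m)$ be an independent future matrix.
Thus the entries are independent normal variables with known variances $v_1$ and $v_2$, and the $n \times m$ mean matrix $M$ is unknown.
Any two matrix-variate normal distributions with known proportional covariances take this form after standardization.
We write $\| \cdot \|$ for the Frobenius norm.
Throughout the paper,
\[
m \geq 2, \quad N = n-m-1 \geq 1, \quad k = m(m+1), \quad v_0 = \frac{v_1 v_2}{v_1+v_2}.
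\]

For a prior $\pi$ and an observation with variance $v$, the marginal density and the Bayes estimator are
\[
m_{\pi}(Y;v) = \int p(Y \mid M; v) \pi(M) \dd M, \quad \hat{M}^{\pi} = Y + v \nabla \log m_{\pi}(Y;v),
\]
and we denote the Frobenius risk by $R_v(M,\pi) = E_M ( \| \hat{M}^{\pi} - M \|^2 )$.
The Bayesian predictive density and its Kullback--Leibler risk are
\[
\hat{p}_{\pi}(\widetilde{Y} \mid Y) = \int p(\widetilde{Y} \mid M; v_2) \pi(M \mid Y) \dd M, \quad
R_{\KL}(M,\pi) = E_M \left\{ \log \frac{p(\widetilde{Y} \mid M; v_2)}{\hat{p}_{\pi}(\widetilde{Y} \mid Y)} \right\}.
\]

\citet{MK15} introduced the singular value shrinkage prior
\[
\pi_{\SVS}(M) = \det (M^{\top} M)^{-N/2}.
\]
Their main theorem states that its Bayes estimator and its Bayesian predictive density are minimax and dominate those of the uniform prior.
The gain is substantial whenever $M$ is nearly of low rank.
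\citet{MS22} extended the estimation result to the matrix quadratic loss.
When $m=1$, $\pi_{\SVS}$ is the Stein prior, which is admissible.

When $m \geq 2$, \citet{MKS23} showed that the Bayes estimator based on $\pi_{\SVS}$ is inadmissible.
They proposed double shrinkage priors, such as $\pi_{\SVS}(M) \| M \|^{-\gamma}$, and proved that these improve on $\pi_{\SVS}$ in the limit $v_1 \to 0$ with $M$ fixed.
For finite samples they gave numerical evidence of improvement.
They proved minimaxity of $\pi_{\SVS}(M) \| M \|^{-\gamma}$ only for $n < 2m+2-2/m$, and left its admissibility open.
In another direction, \citet{Tsukuma08} and \citet{TK17} obtained admissible minimax procedures from hierarchical priors.
For example, the proper priors of \citet{TK17} give minimax estimators when $n > 3m+1$, and minimax predictive densities for all $v_2$ when $n > 5m+1$.
The benchmark in these results is the uniform prior, so they do not guarantee the gain that $\pi_{\SVS}$ attains at low-rank matrices.
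As far as we know, no explicit prior has been proved to dominate $\pi_{\SVS}$ in finite samples.

In this paper, we give such priors for all $m \geq 2$ and $n \geq m+2$. One of them is
\begin{equation}
\pi(M) = \det (M^{\top} M)^{-(n-m-1)/2} \left\{ (nm-2) v_1 + \| M \|^2 \right\}^{-(m^2+m-2)}. \label{headline}
\end{equation}
This prior is proper, and for every $M$ and every $v_2$ it satisfies
\[
R_{v_1}(M,\pi) < R_{v_1}(M,\pi_{\SVS}), \quad R_{\KL}(M,\pi) < R_{\KL}(M,\pi_{\SVS}).
\]
Hence both of its procedures are admissible and minimax, and they retain all of the gain of $\pi_{\SVS}$.
We also settle the admissibility question of \citet{MKS23} for the exponent that they recommend.
Finally, we show that the constant added to $\| M \|^2$ in \eqref{headline} is essential: without such a constant, finite-sample dominance is false for large $n$.
As in the main theorem of \citet{MK15}, the covariances are known and proportional; other cases are not treated here.

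\section{Shifted double shrinkage priors}
\subsection{Double shrinkage estimators and priors}
We first recall the results that motivate our priors.
For $v_1=1$, \citet{EM76} showed that the estimator $Y \{ I_m - N (Y^{\top} Y)^{-1} \}$ of \citet{EM72} is improved by subtracting $(k-2) Y / \| Y \|^2$.
The Bayesian analogue, studied by \citet{TK17} and \citet{MKS23}, is $\pi(M) = \pi_{\SVS}(M) \| M \|^{-\gamma}$ with $0 < \gamma < k$.
\citet{MKS23} derived the limit
\begin{equation}
v^{-2} \{ R_v(M,\pi_{\SVS}) - R_v(M,\pi) \} \to \frac{\gamma (2k-4-\gamma)}{\| M \|^2} \quad (v \to 0), \label{limit}
\end{equation}
which is largest at $\gamma = k-2$.

The number $k$ plays the role of a dimension.
Since $\pi_{\SVS}$ is locally integrable and homogeneous of degree $k-nm$, in polar coordinates $M = r \Omega$ we have
\begin{equation}
\pi_{\SVS}(M) \dd M = r^{k-1} \dd r \, \mu(\dd \Omega) \label{polar}
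\end{equation}
with a finite measure $\mu$ on the unit sphere.
In $k \geq 5$ dimensions the uniform prior is dominated by proper priors \citep{Strawderman71}, and here $k \geq 6$.
This suggests looking for a proper prior that dominates $\pi_{\SVS}$.

\subsection{Definition and marginal density}
We study the priors
\begin{equation}
\pi_{\gamma,b}(M) = \pi_{\SVS}(M) \left( b + \| M \|^2 \right)^{-\gamma/2}, \quad \gamma > 0, \quad b \geq 0, \label{prior}
\end{equation}
where we always assume that $\gamma < k$ if $b = 0$.
We call them shifted double shrinkage priors.
By \eqref{polar}, $\pi_{\gamma,b}$ is proper if and only if $\gamma > k$.
A change of scale gives
\begin{equation}
R_v(M,\pi_{\gamma,b}) = v R_1(v^{-1/2} M, \pi_{\gamma,b/v}), \label{scaling}
\end{equation}
and similarly for $\pi_{\SVS}$.
We therefore work with $v=1$ when possible, and write $m_{\SVS}(Y)$ and $m_{\gamma,b}(Y)$ for the two marginal densities in that case.

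Let $Y = U \diag(\sigma_1,\ldots,\sigma_m) V^{\top}$ be a singular value decomposition, where $U$ is $n \times m$, and put
\[
s_i = \sigma_i^2/2, \quad \tau = \sum_{i=1}^m s_i = \| Y \|^2/2, \quad \beta = N/2, \quad c = \gamma/2.
\]
Let $\mathcal{B}$ be the set of $N \times m$ matrices $A$ with $A^{\top} A \prec I_m$, and let $A_i$ be the $i$th column of $A$.
Define the symmetric function
\[
f(s) = (2\pi)^{-Nm/2} \int_{\mathcal{B}} \exp \left( -\sum_{i=1}^m s_i \| A_i \|^2 \right) \dd A.
\]

\begin{lemma} \label{lem_marginal}
We have $m_{\SVS}(Y) = f(s)$. Moreover, with $\eps = 1-\lambda$ and $m_{\lambda}(Y) = e^{-\eps \tau} f(\lambda s)$,
\begin{equation}
m_{\gamma,b}(Y) = \frac{1}{2^c \Gamma(c)} \int_0^1 \eps^{c-1} \lambda^{k/2-c-1} e^{-b \eps/(2\lambda)} m_{\lambda}(Y) \dd \lambda < \infty. \label{mixture}
\end{equation}
\end{lemma}

All lemmas and propositions, and the theorems not proved in the text, are proved in the Appendix.
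\citet{MK15} expressed $m_{\SVS}$ through a confluent hypergeometric function of matrix argument.
By \eqref{mixture}, our marginal densities require only one further scalar integration.

\subsection{Monotonicity of singular value shrinkage}
For $s \in (0,\infty)^m$, write $\partial_i = \partial/\partial s_i$ and define
\[
w_i(s) = -\partial_i \log f(s), \quad \rho_i(s) = \beta - s_i w_i(s), \quad \rho(s) = \sum_{i=1}^m \rho_i(s).
\]
The Bayes estimator based on $\pi_{\SVS}$ replaces $\sigma_i$ by $(1-w_i) \sigma_i$.
The estimator of \citet{EM72} has $\beta/s_i$ in place of $w_i$, so $\rho_i$ measures the difference between the two.

If $Z$ is an $N \times m$ standard normal matrix, the substitution $Z_i = (2s_i)^{1/2} A_i$ gives
\begin{equation}
\Phi(s) = f(s) \prod_{i=1}^m (2 s_i)^{\beta} = {\rm pr} \{ Z^{\top} Z \prec 2 \, \diag(s) \}, \quad \rho_i = s_i \partial_i \log \Phi. \label{Phi}
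\end{equation}
This is the classical link between the confluent hypergeometric function and the largest root of a Wishart matrix \citep[Ch.~9]{Muirhead}.
Thus $\rho(s)$ is the reversed hazard rate, at the point $1$, of the largest eigenvalue of a Wishart matrix with $N$ degrees of freedom and covariance $\{2 \, \diag(s)\}^{-1}$.

\begin{theorem} \label{th_mono}
On $(0,\infty)^m$ we have $0 < w_i < 1$, $0 < \rho_i < \beta$ and
\begin{equation}
-(m\beta+1) \leq \partial_i \rho \leq 0 \quad (i=1,\ldots,m). \label{mono}
\end{equation}
Moreover, $\partial \{ \lambda w_i(\lambda s) \} / \partial \lambda = -(\partial_i \rho)(\lambda s)$, so that $\lambda w_i(\lambda s)$ is nondecreasing in $\lambda > 0$.
\end{theorem}

The upper bound in \eqref{mono} is the main step of the paper.
It says that the largest eigenvalue of a real Wishart matrix increases, in the reversed hazard rate order, with each eigenvalue of the covariance matrix.
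We prove it by a maximum principle, in the spirit of the null-eigenvector argument of \citet{Hamilton}.
The proof uses the following strong form of the Gaussian (B) theorem.

\medskip
\noindent
{\bf (B) theorem} \citep{CFM}{\bf .}
{\it If $K \subset \mathbb{R}^d$ is a convex set with $K=-K$, then the standard Gaussian measure of $\diag(e^{t_1},\ldots,e^{t_d}) K$ is a log-concave function of $(t_1,\ldots,t_d)$.}

\subsection{Dominance of Bayes estimators and Bayesian predictive densities}
We use two known identities, which hold for all priors in this paper.
The first is due to \citet{Stein81}:
\begin{equation}
R_1(M,\pi) = nm + E_M \{ \mathcal{U}_{\pi}(Y) \}, \quad \mathcal{U}_{\pi} = 2 \frac{\Delta m_{\pi}}{m_{\pi}} - \| \nabla \log m_{\pi} \|^2. \label{sure}
\end{equation}
The second is Theorem 1 of \citet{BGX08}, which builds on \citet{GLX06}.
If $m_{\pi}(\cdot\,;v_1)$ is finite everywhere and $\pi_{\rm I} \equiv 1$, then
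\begin{equation}
R_{\KL}(M,\pi_{\rm I}) - R_{\KL}(M,\pi) = \frac{1}{2} \int_{v_0}^{v_1} \frac{nmv - R_v(M,\pi)}{v^2} \dd v. \label{bgx}
\end{equation}

Let $q(\lambda)$ be the probability density on $(0,1)$ proportional to the integrand of \eqref{mixture}.
It is the posterior density of $\lambda$.
Let $E_q$ denote expectation under $q$, and put $\bar{\eps} = E_q(\eps)$.
Define
\[
\mathcal{D}(Y) = \mathcal{U}_{\pi_{\gamma,b}}(Y) - \mathcal{U}_{\pi_{\SVS}}(Y), \quad b_0 = Nm + \gamma + 2 - k.
\]

\begin{proposition} \label{prop_sure}
Let $0 < \theta \leq 1$ and $b \geq \max \{ 0, \, b_0/2, \, b_0 - (1-\theta) Nm \}$.
Then, for every $Y$ of full rank,
\[
\mathcal{D}(Y) < - \left( 2k - \frac{\gamma+4}{\theta} \right) \bar{\eps}, \qquad \bar{\eps} \geq \frac{\gamma}{\| Y \|^2 + b + k + \gamma + 2}.
\]
\end{proposition}

Theorem \ref{th_mono} reduces this proposition to an inequality for the scalar $\lambda$.
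We prove that inequality by integration by parts, as is usual for scale mixtures of normal priors \citep{Faith, FSW98}.

For $0 < \gamma \leq 2k-4$, put
\begin{equation}
b_*(\gamma) = \max \left\{ 0, \ \frac{Nm+\gamma+2-k}{2}, \ \frac{\gamma+4}{2k} Nm + \gamma + 2 - k \right\}. \label{bstar}
\end{equation}

\begin{theorem} \label{th_main}
Let $0 < \gamma \leq 2k-4$ and $b \geq v_1 b_*(\gamma)$. Then, for every $M$ and every $v_2 > 0$,
\[
R_{v_1}(M,\pi_{\gamma,b}) < R_{v_1}(M,\pi_{\SVS}), \quad R_{\KL}(M,\pi_{\gamma,b}) < R_{\KL}(M,\pi_{\SVS}).
\]
In particular, the Bayes estimator and the Bayesian predictive density based on $\pi_{\gamma,b}$ are minimax.
If also $b \geq v_1 b_0$, then the two risk reductions are at least $v_1^2 G(M)$ and $(v_1-v_0) G(M)/2$, respectively, where
\[
G(M) = \frac{\gamma (2k-4-\gamma)}{\| M \|^2 + b + v_1 (nm+k+\gamma+2)}.
\]
\end{theorem}

\begin{proof}
For $0 < v \leq v_1$ we have $b/v \geq b_*(\gamma)$.
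Apply Proposition \ref{prop_sure} to $\pi_{\gamma,b/v}$ with $\theta = (\gamma+4)/(2k)$.
It gives $\mathcal{D} < 0$ almost everywhere, so $R_v(M,\pi_{\gamma,b}) < R_v(M,\pi_{\SVS})$ by \eqref{scaling} and \eqref{sure}.
The inequality for $R_{\KL}$ follows from \eqref{bgx}, and minimaxity follows from that of $\pi_{\SVS}$.
If $b \geq v_1 b_0$, we may take $\theta = 1$ instead.
Jensen's inequality then gives $R_v(M,\pi_{\SVS}) - R_v(M,\pi_{\gamma,b}) \geq v^2 G(M)$ for $v \leq v_1$, and we use \eqref{bgx} again.
\end{proof}

The bound $G(M)$ is a finite-sample counterpart of \eqref{limit}, with the same numerator.
Since $b_*(\gamma) \leq b_*(2k-4) = nm-2$, the choice $b = (nm-2) v_1$ serves for every $\gamma \leq 2k-4$.
The endpoint $\gamma = 2k-4$ gives the prior \eqref{headline}.
The choice $b=0$ is allowed when $\gamma \leq 2m^2+2m-2-nm$.
This is exactly the range in which \citet{MKS23} proved minimaxity, and Theorem \ref{th_main} strengthens their conclusion to dominance over $\pi_{\SVS}$.

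\subsection{Admissibility}
The next result does not require the lower bound on $b$.

\begin{theorem} \label{th_adm}
Let $\gamma \geq k-2$, and let $b > 0$, or $b=0$ and $\gamma < k$.
Then the Bayes estimator based on $\pi_{\gamma,b}$ is admissible under the Frobenius loss, and the Bayesian predictive density is admissible under the Kullback--Leibler loss.
\end{theorem}

The case $b=0$, $\gamma = k-2$ answers the question of \citet{MKS23} for their asymptotically optimal prior.
The proof uses Blyth's method with the logarithmic cut-off of \citet{BH82}.
The cut-off is applied to the mixing variable, a device used for mean vectors by \citet{MKSbook}.

Theorems \ref{th_main} and \ref{th_adm} together give the following strengthening of the main theorem of \citet{MK15}.

\begin{theorem} \label{th_final}
Let $m \geq 2$, $n \geq m+2$, $k-2 \leq \gamma \leq 2k-4$ and
\[
b \geq v_1 \left( \frac{\gamma+4}{2k} Nm + \gamma + 2 - k \right).
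\]
Then the Bayes estimator and the Bayesian predictive density based on $\pi_{\gamma,b}$ are admissible and minimax, and have strictly smaller risk than those based on $\pi_{\SVS}$ at every $M$.
The prior is proper for $\gamma$ in the nonempty interval $(k, 2k-4]$.
\end{theorem}

Here we used that the last term in \eqref{bstar} is the largest when $\gamma \geq k-2$.

\section{Sharpness of the conditions}
We now show that the upper bound on $\gamma$ is exact, and that $b$ must grow with $n$.

\begin{theorem} \label{th_sharp}
Let $v_1 = 1$ and fix $m$ and $\gamma$. In each of the following cases, there is an $M$ with $R_1(M,\pi_{\gamma,b}) > R_1(M,\pi_{\SVS})$.
\begin{enumerate}
\item[{\rm (a)}] $\gamma > 2k-4$, with arbitrary $b > 0$ and $n \geq m+2$.
\item[{\rm (b)}] $b = \zeta nm$ for a fixed $\zeta$ with $0 \leq \zeta < (\gamma+4)/(2k)$, and $n$ is sufficiently large.
\end{enumerate}
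At the same $M$, we have $R_{\KL}(M,\pi_{\gamma,b}) > R_{\KL}(M,\pi_{\SVS})$ for all sufficiently large $v_2$.
\end{theorem}

For $k-2 \leq \gamma \leq 2k-4$ we have $b_*(\gamma)/(nm) \to (\gamma+4)/(2k)$ as $n \to \infty$.
Hence the leading constant in the condition on $b$ in Theorem \ref{th_final} cannot be reduced.
We do not claim that $b_*(\gamma)$ is the smallest possible value for a fixed $n$.

Taking $\zeta = 0$ shows that, for every fixed $0 < \gamma < k$, the double shrinkage prior $\pi_{\SVS}(M) \| M \|^{-\gamma}$ fails to dominate $\pi_{\SVS}$ when $n$ is large.
This does not contradict \eqref{limit}, in which $n$ is fixed.
The failure occurs at matrices whose squared singular values all equal a small multiple of $n$.

\section*{Appendix}
\subsection*{Proof of Lemma \ref{lem_marginal}}
Write ${\rm etr}(\cdot) = \exp\{{\rm tr}(\cdot)\}$. A Gaussian integral over $N \times m$ matrices $X$ gives
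\[
\pi_{\SVS}(M) = (2\pi)^{-Nm/2} \int {\rm etr} (-M X^{\top} X M^{\top}/2) \dd X.
\]
Taking the expectation over $M \sim {\rm N}_{n,m}(Y,I_n,I_m)$, we obtain
\[
m_{\SVS}(Y) = (2\pi)^{-Nm/2} \int \det (I_m + X^{\top} X)^{-n/2} \, {\rm etr} (-Y A^{\top} A Y^{\top}/2) \dd X,
\]
where $A = X (I_m + X^{\top} X)^{-1/2}$.
The map $X \mapsto A$ is a bijection onto $\mathcal{B}$.
It keeps the singular vectors, and the singular values are related by $x_i = a_i (1-a_i^2)^{-1/2}$.
The radial part of Lebesgue measure is $\prod_i x_i^{|N-m|} \prod_{i<j} |x_i^2-x_j^2| \prod_i \dd x_i$, with $\min(N,m)$ singular values.
Hence
\[
\dd X = \det (I_m - A^{\top} A)^{-(N+m+1)/2} \dd A = \det (I_m + X^{\top} X)^{n/2} \dd A.
\]
The determinants cancel.
Since $\mathcal{B}$ is invariant under $A \mapsto AV$, we obtain $m_{\SVS}(Y) = f(s)$.

Next,
\begin{equation}
(b + \| M \|^2)^{-c} = \frac{1}{2^c \Gamma(c)} \int_0^{\infty} t^{c-1} e^{-bt/2} e^{-t \| M \|^2/2} \dd t. \label{gamma_mix}
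\end{equation}
Put $\lambda = 1/(1+t)$.
By completing the square and using the homogeneity of $\pi_{\SVS}$, the marginal density for the prior $\pi_{\SVS}(M) e^{-t \| M \|^2/2}$ is
\begin{equation}
\lambda^{k/2} e^{-\eps \| Y \|^2/2} m_{\SVS}(\lambda^{1/2} Y) = \lambda^{k/2} m_{\lambda}(Y). \label{tilted}
\end{equation}
Since $t^{c-1} |\dd t| = \eps^{c-1} \lambda^{-c-1} \dd \lambda$, we obtain \eqref{mixture}.
The integral is finite because $m_{\lambda} \leq f(0)$ and either $b>0$ or $c<k/2$.

\subsection*{Proof of Theorem \ref{th_mono}}
By symmetry, it is enough to treat $i=1$.
For a smooth symmetric function $g$ on $(0,\infty)^m$, write $g_j = \partial_j g$ and $g_{11} = \partial_1^2 g$.
This convention is not applied to $\rho$, whose components $\rho_j$ were defined above.
Put
\[
D g = s_1 g_{11} + \frac{n}{2} g_1 + \frac{1}{2} \sum_{j=2}^m s_j \frac{g_1 - g_j}{s_1 - s_j}, \quad \mathcal{E} g = \sum_{j=1}^m s_j g_j.
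\]
The divided differences extend smoothly to $s_1 = s_j$.
The letter $C$ denotes constants that do not depend on $s$.

\medskip
\noindent
{\it Step 1: bounds on $w_1$ and $\rho_1$.}
Let $E_s$ denote expectation under the density on $\mathcal{B}$ proportional to $e^{-T}$, where $T = \sum_j s_j \| A_j \|^2$.
Then $w_1 = E_s (\| A_1 \|^2) \in (0,1)$.
Given the other columns and the direction of $A_1$, the variable $s_1 \| A_1 \|^2$ has the law of a gamma variable $\xi$, with shape $\beta$ and unit scale, truncated to an interval $(0,a)$ with $a \leq s_1$.
Therefore $s_1 w_1 \leq E(\xi \mid \xi < s_1) < \beta$.
It follows that
\begin{equation}
0 < \rho_1 < \beta, \qquad \inf_{s: \, s_1 \leq K} \rho_1(s) > 0 \quad \mbox{for every } K > 0. \label{rho_low}
\end{equation}

Since $\rho = m\beta - E_s(T)$, we have
\[
\partial_1 \rho = -w_1 + \cov_s (\| A_1 \|^2, T) = -w_1 - \mathcal{E} w_1.
\]
This gives the formula for the derivative of $\lambda w_1(\lambda s)$.
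As $0 \leq \| A_1 \|^2 \leq 1$ and $T \geq 0$, the covariance is at most $E_s(T) \leq m\beta$ in absolute value.
Hence $-(m\beta+1) \leq \partial_1 \rho \leq m\beta$.
It remains to prove that $\partial_1 \rho \leq 0$.

By \eqref{Phi}, $\Phi(s)$ is the Gaussian measure of a diagonal dilate of the symmetric convex set $\mathcal{B}$.
The (B) theorem shows that $\log \Phi$ is concave in $\log s_1$, that is,
\begin{equation}
\partial_1 \rho_1 \leq 0. \label{Bthm}
\end{equation}

\medskip
\noindent
{\it Step 2: a differential equation.}
We have
\begin{equation}
D f + s_1 f_1 + \beta f = 0, \quad \mbox{or equivalently} \quad D f = -\rho_1 f. \label{pde}
\end{equation}
This is one equation of the system in \citet[Ch.~7]{Muirhead}; we include a derivation.
The prior $\pi_{\SVS}$ is homogeneous of degree $-N$ in the first column of $M$.
Thus, if the first column $Y_1$ is given variance $v$, the marginal density is $v^{-\beta} m_{\SVS}(v^{-1/2} Y_1, Y_2, \ldots, Y_m)$.
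The heat equation at $v=1$ gives
\[
\Delta_{Y_1} m_{\SVS} + Y_1^{\top} \nabla_{Y_1} m_{\SVS} + N m_{\SVS} = 0.
\]
Evaluate this at a diagonal $Y$ with distinct singular values.
By second-order perturbation of the eigenvalues of $Y^{\top} Y/2$, the derivative $\partial^2 m_{\SVS} / \partial Y_{j1}^2$ equals $f_1 + 2 s_1 f_{11}$ for $j=1$, equals $f_1 + s_j (f_1-f_j)/(s_1-s_j)$ for $2 \leq j \leq m$, and equals $f_1$ for $j > m$.
Hence $\Delta_{Y_1} m_{\SVS} = 2Df$, and \eqref{pde} follows by continuity.
Summing over the columns, we also obtain
\begin{equation}
\Delta m_{\SVS} = -2 \rho \, m_{\SVS}. \label{lap}
\end{equation}

\medskip
\noindent
{\it Step 3: decay of the positive part of $\partial_1 \rho$.}
Since $f$ is convex and symmetric, $f_{11}$ and the divided differences in $Df$ are nonnegative.
So \eqref{pde} gives $\rho_1 \leq n w_1/2 \leq n\beta/(2 s_1)$.

Let $\mathcal{B}_a = \{ A : (a^{-1/2} A_1, A_2, \ldots, A_m) \in \mathcal{B} \}$, which increases with $a$. Then
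\[
f \rho_1 = \left. \frac{\partial}{\partial a} \left\{ a^{\beta} f(a s_1, s_2, \ldots, s_m) \right\} \right|_{a=1}
= \lim_{a \downarrow 1} \frac{(2\pi)^{-Nm/2}}{a-1} \int_{\mathcal{B}_a \setminus \mathcal{B}} e^{-T} \dd A.
\]
Thus $f \rho_1$ is nonincreasing in every $s_j$.
Because $s_1 \partial_1$ commutes with $\mathcal{E}$,
\[
s_1 \partial_1 \rho = \mathcal{E} \rho_1 = \frac{\mathcal{E}(f \rho_1)}{f} + \rho_1 \sum_j s_j w_j \leq m \beta \rho_1.
\]
Together with Step 1, this yields
\begin{equation}
\partial_1 \rho \leq m \beta \min \left( 1, \ \frac{\rho_1}{s_1}, \ \frac{n\beta}{2 s_1^2} \right). \label{decay}
\end{equation}

\medskip
\noindent
{\it Step 4: an operator and its maximum principle.}
Define
\[
L g = D g + h g_1, \quad h = s_1 (1-2w_1) = s_1 - 2\beta + 2\rho_1.
\]
By \eqref{pde}, $f L g = (D + s_1 \partial_1 + \beta)(fg)$.
We have $f \rho = (m\beta + \mathcal{E}) f$ and $D \mathcal{E} = \mathcal{E} D + D$.
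Therefore $f L \rho = Df$, that is,
\begin{equation}
L \rho = -\rho_1. \label{Lrho}
\end{equation}
Direct calculation with \eqref{pde} gives $L \log f = s_1 w_1^2 - \beta$ and $L (\sum_j \log s_j) = \beta/s_1 + 1 - 2w_1$. Hence
\begin{equation}
L \log \Phi = \rho_1^2 / s_1. \label{LPhi}
\end{equation}

We claim that, for every smooth symmetric $g$,
\begin{equation}
g_1 \leq 0 \mbox{ on } (0,\infty)^m \mbox{ and } g_1(s^*) = 0 \quad \Longrightarrow \quad (\partial_1 L g)(s^*) \leq 0. \label{touch}
\end{equation}
Indeed, $g_1$ attains its maximum at $s^*$, so its gradient vanishes there and its Hessian is negative semidefinite.
By symmetry, $g_j \leq 0$ for all $j$.
At $s^*$ we thus have $\partial_1 \{ s_1 g_{11} + (n/2+h) g_1 \} = s_1 \partial_1^2 g_1 \leq 0$.
If $s_1^* \neq s_j^*$, then
\[
\partial_1 \frac{g_1 - g_j}{s_1 - s_j} = \frac{\partial_1 g_1 - \partial_j g_1}{s_1-s_j} - \frac{g_1 - g_j}{(s_1-s_j)^2} = \frac{g_j}{(s_1-s_j)^2} \leq 0
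\]
at $s^*$.
If $s_1^* = s_j^*$, write $s_1 = x+y$ and $s_j = x-y$.
Then $g$ is even in $y$, the divided difference is $\partial_y g/(2y)$, and $\partial_1 = (\partial_x + \partial_y)/2$.
At $y=0$, the derivative of the divided difference with respect to $s_1$ is therefore $\partial_x \partial_y^2 g/4 = \partial_y^2 g_1/2 \leq 0$.
This proves \eqref{touch}.

\medskip
\noindent
{\it Step 5: two comparison functions.}
We have $s_1 - 2\beta \leq h \leq s_1$, and $\partial_1 h \leq 1$ by \eqref{Bthm}. So, whenever $g_1 \geq 0$,
\begin{equation}
\partial_1 L g \leq \partial_1 D g + h g_{11} + g_1. \label{Lbound}
\end{equation}

First, let $P = -2 \sum_j (1+s_j)^{-1/2}$, and write $x = 1+s_1$ and $y = 1+s_j$. Then $P_1 = x^{-3/2}$ and
\[
\frac{P_1 - P_j}{s_1 - s_j} = - \frac{x^{-1/2} y^{-3/2} + x^{-1} y^{-1} + x^{-3/2} y^{-1/2}}{x^{1/2} + y^{1/2}}.
\]
The absolute value of this expression is at most $3/(xy)$, and that of its logarithmic derivative in $x$ is at most $2/x$.
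Since $s_j < y$, we get $\partial_1 D P \leq C x^{-2}$.
Also $h P_{11} + P_1 \leq -x^{-3/2}/2 + C x^{-5/2}$.
By \eqref{Lbound},
\[
\partial_1 L P \leq -x^{-3/2}/2 + C x^{-2}.
\]
Thus $\partial_1 L P$ is bounded above, and it is nonpositive for $s_1 \geq K$ if $K$ is large.
On the other hand, \eqref{Bthm} and \eqref{LPhi} give $\partial_1 L \log \Phi \leq -\rho_1^2/s_1^2$.
By \eqref{rho_low}, we can fix $\eta > 0$ so small that $B = \log \Phi + \eta P$ satisfies
\begin{equation}
B_1 = \frac{\rho_1}{s_1} + \frac{\eta}{(1+s_1)^{3/2}}, \qquad \partial_1 L B \leq -\frac{\rho_1^2}{2 s_1^2} \quad \mbox{on } (0,\infty)^m. \label{barrier}
\end{equation}

Second, let $Q = \tau^2/2 - d$, where $d = (s_1 \cdots s_m)^{-1}$.
Then $Q_1 = \tau + d/s_1$ is positive, and its sublevel sets are compact subsets of $(0,\infty)^m$.
We have $D Q = s_1 + n\tau/2 + (\beta-1) d/s_1$, so \eqref{Lbound} gives
\[
\partial_1 L Q \leq 1 + n/2 + s_1 + (2\beta+2) d/s_1^2 + Q_1.
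\]
Hence, for each $a>0$, there is a constant $C_a$ such that
\begin{equation}
\partial_1 L Q \leq C_a Q_1 \quad \mbox{whenever } s_1 \geq a. \label{penalty}
\end{equation}

\medskip
\noindent
{\it Step 6: conclusion.}
Let $z = \partial_1 \rho / B_1$ and suppose that $z^* = \sup z > 0$.
By \eqref{decay}, $z^* \leq m\beta$.
By \eqref{rho_low}, \eqref{decay} and \eqref{barrier}, the positive part of $z$ tends to zero as $s_1 \to 0$ and as $s_1 \to \infty$, uniformly in the other variables.
So $\{ z \geq z^*/2 \}$ is contained in a slab $\{ a \leq s_1 \leq a' \}$ with $0 < a < a' < \infty$.
On this slab $B_1$ is bounded, and $\partial_1 L B \leq -\alpha$ for some $\alpha > 0$.

For $\delta > 0$, put
\[
z_{\delta} = \sup_s \frac{\partial_1 \rho - \delta Q_1}{B_1}.
\]
Then $z_{\delta} \uparrow z^*$ as $\delta \downarrow 0$.
Take $\delta$ so small that $z_{\delta} > z^*/2$.
The ratio is positive only where $Q_1 \leq m\beta/\delta$, which is a compact set.
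Hence the supremum is attained at a point $s^{\delta}$, and this point lies in the slab.
At $s^{\delta}$,
\[
\delta Q_1 = \partial_1 \rho - z_{\delta} B_1 \leq (z^* - z_{\delta}) B_1 \to 0 \quad (\delta \to 0).
\]
The symmetric function $g = \rho - z_{\delta} B - \delta Q$ has $g_1 \leq 0$ everywhere and $g_1(s^{\delta}) = 0$.
By \eqref{touch}, \eqref{Lrho}, \eqref{Bthm} and \eqref{penalty}, at $s^{\delta}$ we have
\[
0 \geq \partial_1 L g = -\partial_1 \rho_1 - z_{\delta} \partial_1 L B - \delta \partial_1 L Q \geq z^* \alpha/2 - C_a \delta Q_1.
\]
This is impossible for small $\delta$. Therefore $\partial_1 \rho \leq 0$.

\subsection*{Proof of Proposition \ref{prop_sure}}
Write $w_i = w_i(s)$ and $\rho = \rho(s)$, and define
\[
e_i(\lambda) = w_i - \lambda w_i(\lambda s), \quad \bar{e}_i = E_q(e_i).
\]
By Theorem \ref{th_mono}, $e_i$ is nonincreasing on $(0,1]$ and takes values in $[0,1]$.
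Also $\rho(\lambda s) = \rho + \sum_i s_i e_i(\lambda)$.
From the definition of $m_{\lambda}$ and \eqref{lap},
\begin{align}
\nabla \log m_{\lambda} &= -U \diag \{ \sigma_i (w_i + \eps - e_i) \} V^{\top}, \label{grad} \\
\frac{\Delta m_{\lambda}}{m_{\lambda}} &= -nm \eps + 2 \tau \eps^2 + 4 \eps \{ m\beta - \rho(\lambda s) \} - 2 \lambda \rho(\lambda s). \nonumber
\end{align}
Averaging over $q$ gives
\[
\frac{\mathcal{U}_{\pi_{\gamma,b}}}{2} = (4m\beta - nm) \bar{\eps} + 2 \tau E_q(\eps^2) - 2 E_q \{ (1+\eps) \rho(\lambda s) \} - \sum_i s_i (w_i + \bar{\eps} - \bar{e}_i)^2,
\]
while $\mathcal{U}_{\pi_{\SVS}}/2 = -2\rho - \sum_i s_i w_i^2$.
We subtract, and use $\sum_i s_i w_i = m\beta - \rho$ and $nm - 2m\beta = k$.
The result is the identity
\begin{equation}
\frac{\mathcal{D}}{2} = -k \bar{\eps} + \tau \{ 2 E_q(\eps^2) - \bar{\eps}^2 \} - \sum_i s_i \left\{ 2 (1-w_i) \bar{e}_i + 2 \cov_q(\eps, e_i) + \bar{e}_i^2 \right\}, \label{identity}
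\end{equation}
valid for all $(\gamma,b)$ in \eqref{prior}.
Both $\eps$ and $e_i$ are nonincreasing in $\lambda$, so their covariance is nonnegative.
Hence every term of the last sum is nonnegative, and
\begin{equation}
\mathcal{D}/2 \leq -k \bar{\eps} + \tau \{ 2 E_q(\eps^2) - \bar{\eps}^2 \}. \label{reduced}
\end{equation}

Let $\kappa(\lambda)$ be the derivative of $\log \{ q(\lambda)/\eps^{c-1} \}$ with respect to $\lambda$. Then
\begin{align}
\kappa(\lambda) &= \tau + \frac{b}{2\lambda^2} + \frac{k/2-c-1}{\lambda} - \sum_i s_i w_i(\lambda s) \label{kappa1} \\
&= \tau + \frac{b}{2\lambda^2} - \frac{b_0}{2\lambda} + \frac{\rho(\lambda s)}{\lambda}. \label{kappa2}
\end{align}
If $\eps^i \lambda^j q(\lambda)$ vanishes at both ends of $(0,1)$, integration by parts gives
\begin{equation}
E_q (\eps^i \lambda^j \kappa) = (i+c-1) E_q(\eps^{i-1} \lambda^j) - j E_q(\eps^i \lambda^{j-1}). \label{parts}
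\end{equation}

Put $\chi = \kappa - \theta \tau$.
Since $b \geq \max(0, b_0/2)$, the function $b/(2\lambda^2) - b_0/(2\lambda)$ is nonincreasing on $(0,1]$.
So $\chi$ is nonincreasing, by \eqref{kappa2} and Theorem \ref{th_mono}.
The sum $\sum_i s_i w_i(\lambda s)$ is smaller than both $\tau$ and $m\beta/\lambda$, and hence smaller than $(1-\theta)\tau + \theta m\beta/\lambda$.
Thus \eqref{kappa1} gives
\[
\chi > \frac{b/\lambda - b_0 + (1-\theta) Nm}{2\lambda} \geq 0.
\]

We may use \eqref{parts} with $j=0$ and $i=1,2$.
Indeed, either $b>0$, or $b_0 \leq 0$ and then $k/2-c-1 \geq m\beta > 0$; in both cases $q(\lambda) \to 0$ as $\lambda \to 0$.
We obtain
\[
\theta \tau \bar{\eps} = c - E_q(\eps \chi), \quad \theta \tau E_q(\eps^2) = (c+1) \bar{\eps} - E_q(\eps^2 \chi).
\]
Since $\eps$ and $\eps \chi$ are both nonincreasing, $\bar{\eps} E_q(\eps \chi) \leq E_q(\eps^2 \chi)$. Therefore
\[
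\theta \tau \{ 2 E_q(\eps^2) - \bar{\eps}^2 \} = (c+2) \bar{\eps} - 2 E_q(\eps^2 \chi) + \bar{\eps} E_q(\eps \chi) < (c+2) \bar{\eps}.
\]
With \eqref{reduced}, this proves the first inequality.

For the second, \eqref{kappa1} gives
\begin{equation}
\lambda^2 \kappa \leq \tau + b/2 + (k/2-c-1) \lambda. \label{kappa_up}
\end{equation}
Use \eqref{parts} with $(i,j) = (1,2)$, and write $\lambda^2 = 1 - \eps(1+\lambda)$. Then
\[
c = E_q \left[ \eps \{ c(1+\lambda) + 2\lambda + \lambda^2 \kappa \} \right] \leq \bar{\eps} \, (\tau + b/2 + k/2 + c + 1),
\]
as required.

\subsection*{Proof of Theorem \ref{th_adm}}
Write $\pi = \pi_{\gamma,b}$. For $j \geq 2$, let
\[
h_j(t) = \max \left\{ 0, \ 1 + \frac{\log \min(t,1)}{\log j} \right\}.
\]
Define $\pi_j$ by inserting the factor $h_j(t)^2$ in the integral \eqref{gamma_mix} and multiplying by $\pi_{\SVS}(M)$.
Then $0 < \pi_2 \leq \pi_3 \leq \cdots \leq \pi$.
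By \eqref{polar}, the measure $\pi_{\SVS}(M) e^{-t \| M \|^2/2} \dd M$ has mass proportional to $t^{-k/2}$, and after normalization $t \| M \|^2$ has the $\chi^2_k$ distribution.
Since $h_j(t) = 0$ for $t \leq 1/j$, each $\pi_j$ has finite mass and finite second moment.

By \eqref{grad}, $\hat{M}_{\lambda} = Y + \nabla \log m_{\lambda}$ has singular values $\sigma_i \lambda \{ 1 - w_i(\lambda s) \} \in [0,\sigma_i]$.
The Bayes estimators based on $\pi$ and $\pi_j$ are averages of such matrices, so their norms are at most $\| Y \|$.
Hence all risks below are $O(1+\| M \|^2)$ and are integrable with respect to $\pi_j$.
We show that
\begin{equation}
d_j(v) = \int \{ R_v(M,\pi) - R_v(M,\pi_j) \} \pi_j(M) \dd M \leq \frac{C}{\log j} \label{blyth}
\end{equation}
uniformly in $v \in [v_0,v_1]$.

A change of scale multiplies $d_j(v)$ by a power of $v$, and turns the problem into one with unit variance, with $b$ replaced by $b/v$ and $h_j(t)$ by $h = h_j(t/v)$.
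We work in the rescaled problem and again write $b$ for $b/v$.
The constants $C$ below do not depend on $j$, $Y$ or $v \in [v_0,v_1]$.
Recall that $t = \eps/\lambda$.

The marginal density for $\pi_j$ is $m_{\pi} E_q(h^2)$, and its Bayes estimator is $E_q(h^2 \hat{M}_{\lambda})/E_q(h^2)$.
Thus the difference of the Bayes risks equals
\[
\int m_{\pi}(Y) \frac{\| \cov_q(h^2, \hat{M}_{\lambda}) \|^2}{E_q(h^2)} \dd Y.
\]
Let $\lambda'$ be an independent copy of $\lambda$ under $q$, with corresponding values $\eps'$ and $h'$.
The covariance is $E_q \{ (h+h')(h-h') (\hat{M}_{\lambda} - \hat{M}_{\lambda'}) \}/2$.
By Theorem \ref{th_mono}, $\| \hat{M}_{\lambda} - \hat{M}_{\lambda'} \|^2 \leq C \tau (\eps - \eps')^2$.
The Cauchy--Schwarz inequality and symmetry therefore give
\[
\frac{\| \cov_q(h^2, \hat{M}_{\lambda}) \|^2}{E_q(h^2)} \leq C \tau E_q \{ (h-h')^2 \eps^2 \, 1(\eps' < \eps) \}.
\]
The quantity $\min(t/v,1)$ lies between two positive constant multiples of $\eps$. So, for $\eps' < \eps$,
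\[
(h-h')^2 \leq C \frac{\{ 1 + \log(\eps/\eps') \}^2}{(\log j)^2} 1(t > v/j) \leq \frac{C}{(\log j)^2} \frac{\eps}{\eps'} 1(t > v/j).
\]

Since $c \geq k/2-1 \geq 2$, we can use \eqref{parts} with exponents $0$ for $\eps$ and $2$ for $\lambda$.
With \eqref{kappa_up}, it gives $(c-1) E_q(\lambda^2/\eps) \leq \tau + b/2 + k/2 + 1$.
As $1/\eps = \lambda^2/\eps + 1 + \lambda$, we get $E_q(1/\eps') \leq C(1+\tau)$.
By \eqref{tilted} and Fubini's theorem,
\[
d_j(v) \leq \frac{C}{(\log j)^2} \int_{v/j}^{\infty} t^{c-1} e^{-bt/2} \eps^3 \left\{ \int \lambda^{k/2} m_{\lambda}(Y) (1+\tau)^2 \dd Y \right\} \dd t.
\]
The $\chi^2_k$ law noted above bounds the inner integral by $C t^{-k/2} (1+1/t)^2 = C t^{-k/2} \eps^{-2}$. Hence
\[
d_j(v) \leq \frac{C}{(\log j)^2} \int_{v/j}^{\infty} t^{c-1-k/2} \min(t,1) e^{-bt/2} \dd t.
\]
The integral over $t \leq 1$ is $O(\log j)$ because $c - k/2 \geq -1$.
The integral over $t > 1$ is finite because $b>0$ or $c<k/2$.
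This proves \eqref{blyth}.
By \eqref{bgx}, the corresponding difference of Kullback--Leibler Bayes risks also tends to zero.

Now suppose that, in either problem, some procedure dominates the one based on $\pi$.
By strict convexity of the loss, the average of the two procedures reduces the risk by an amount $r(M) > 0$ at every $M$.
Since the Bayes procedure for $\pi_j$ minimizes the Bayes risk, the difference of Bayes risks is at least $\int r \pi_j \dd M \geq \int r \pi_2 \dd M > 0$ for all $j$.
This is a contradiction.

\subsection*{Proof of Theorem \ref{th_sharp}}
Put $\theta = (\gamma+4)/(2k)$. Take $M$ with $M^{\top} M = r I_m$, and let $r \to \infty$ as follows.
In case (a), keep $n$ and $b$ fixed and put $\nu = \zeta = 0$.
In case (b), fix $\nu > 0$ so large that $\theta(1+\nu) > 1+\zeta\nu$, and put $r = n/\nu$.
In both cases,
\[
n/r \to \nu, \quad b/r \to m \zeta \nu, \quad \theta (1+\nu) > 1 + \zeta \nu.
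\]

Since $0 \leq e_i \leq 1$, the expression in braces in the last sum of \eqref{identity} is at most $5 \bar{e}_i$. Therefore
\begin{equation}
\mathcal{D}/2 \geq -k \bar{\eps} + \tau \{ 2 E_q(\eps^2) - \bar{\eps}^2 \} - 5 E_q \{ \rho(\lambda s) \} \geq -k - 5m\beta. \label{lower}
\end{equation}
The entries of $Y^{\top} Y - (r+n) I_m$ have $p$th absolute moments of order $r^{p/2}$.
Hence the event $\mathcal{G} = \{ \| Y^{\top} Y - (r+n) I_m \| \leq r^{3/4} \}$ fails with probability $O(r^{-p})$ for every $p$.
By \eqref{lower}, its complement contributes at least $-o(1/r)$ to $E_M(\mathcal{D})$.
It thus suffices to show that $\liminf r \mathcal{D} > 0$, with a common lower bound, along every sequence of matrices $Y \in \mathcal{G}$.
Along such a sequence, $2 s_i/r \to 1+\nu$ for all $i$.

Fix $\lambda_0 \in (0,1)$ with $\lambda_0^2 (1+\nu) > \nu$.
The same moment bound for $Z^{\top} Z - N I_m$, together with \eqref{Phi}, gives $1 - \Phi(\lambda_0^2 s) = O(r^{-p})$ for every $p$.
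The function $\rho(\lambda s)$ is the derivative of $\log \Phi(\lambda s)$ with respect to $\log \lambda$, and it is nonincreasing.
So
\begin{equation}
\rho(\lambda s) \leq \frac{-\log \Phi(\lambda_0^2 s)}{\log (1/\lambda_0)} = O(r^{-p}) \quad (\lambda_0 \leq \lambda \leq 1). \label{rho_small}
\end{equation}

Let $H(\lambda) = m_{\lambda}(Y)/f(s)$, so that $H(1)=1$ and $q$ is proportional to
\[
\eps^{c-1} \lambda^{k/2-c-1} e^{-b\eps/(2\lambda)} H(\lambda).
\]
The logarithmic derivative of $H$ is $\tau - \{ m\beta - \rho(\lambda s) \}/\lambda$.
It is nonnegative on $(0,1)$, because $w_i<1$.
For large $r$ it is at least $ar$ on $[\lambda_0,1]$, for some fixed $a > 0$.
Hence $H(\lambda) \leq \exp \{ -ar \min(\eps, 1-\lambda_0) \}$.
The other factors have a bounded integral over $(0,\lambda_0)$, since $b$ is fixed or increasing, and $c<k/2$ if $b=0$.
By \eqref{rho_small}, at $\eps = x/r$ with $x$ fixed,
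\[
e^{-b\eps/(2\lambda)} H(\lambda) \to e^{-\kappa_0 x}, \quad \kappa_0 = \lim \frac{\tau - m\beta + b/2}{r} = \frac{m (1+\zeta\nu)}{2}.
\]
It follows that the $q$-probability of $\lambda < \lambda_0$ is exponentially small in $r$, and dominated convergence gives
\[
r \bar{\eps} \to \frac{c}{\kappa_0}, \quad r^2 E_q(\eps^2) \to \frac{c(c+1)}{\kappa_0^2}.
\]
Using \eqref{rho_small} and $\rho \leq m\beta$, we also get $r E_q \{ \rho(\lambda s) \} \to 0$.
Since $\tau/r \to m(1+\nu)/2$ and $c+2 = k\theta$, \eqref{lower} yields
\[
\liminf \frac{r \mathcal{D}}{2} \geq \frac{kc}{\kappa_0} \left\{ \frac{\theta (1+\nu)}{1+\zeta\nu} - 1 \right\} > 0.
\]
By \eqref{sure}, $R_1(M,\pi_{\gamma,b}) > R_1(M,\pi_{\SVS})$ for large $r$.
Finally, both risks are continuous in $v$, and $v_0 \to 1$ as $v_2 \to \infty$.
The statement for $R_{\KL}$ therefore follows from \eqref{bgx}.

\begin{thebibliography}{99}

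\bibitem[{Brown et al.(2008)}]{BGX08}
\textsc{Brown, L. D.}, \textsc{George, E. I.} \& \textsc{Xu, X.} (2008).
\newblock Admissible predictive density estimation.
\newblock \textit{Ann. Statist.} \textbf{36}, 1156--70.

\bibitem[{Brown \& Hwang(1982)}]{BH82}
\textsc{Brown, L. D.} \& \textsc{Hwang, J. T.} (1982).
\newblock A unified admissibility proof.
\newblock In \textit{Statistical Decision Theory and Related Topics III}, vol.~1, Ed. S. S. Gupta and J. O. Berger, pp. 205--30. New York: Academic Press.

\bibitem[{Cordero-Erausquin et al.(2004)}]{CFM}
\textsc{Cordero-Erausquin, D.}, \textsc{Fradelizi, M.} \& \textsc{Maurey, B.} (2004).
\newblock The (B) conjecture for the Gaussian measure of dilates of symmetric convex sets and related problems.
\newblock \textit{J. Funct. Anal.} \textbf{214}, 410--27.

\bibitem[{Efron \& Morris(1972)}]{EM72}
\textsc{Efron, B.} \& \textsc{Morris, C.} (1972).
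\newblock Empirical Bayes on vector observations: an extension of Stein's method.
\newblock \textit{Biometrika} \textbf{59}, 335--47.

\bibitem[{Efron \& Morris(1976)}]{EM76}
\textsc{Efron, B.} \& \textsc{Morris, C.} (1976).
\newblock Multivariate empirical Bayes and estimation of covariance matrices.
\newblock \textit{Ann. Statist.} \textbf{4}, 22--32.

\bibitem[{Faith(1978)}]{Faith}
\textsc{Faith, R. E.} (1978).
\newblock Minimax Bayes estimators of a multivariate normal mean.
\newblock \textit{J. Multivariate Anal.} \textbf{8}, 372--9.

\bibitem[{Fourdrinier et al.(1998)}]{FSW98}
\textsc{Fourdrinier, D.}, \textsc{Strawderman, W. E.} \& \textsc{Wells, M. T.} (1998).
\newblock On the construction of Bayes minimax estimators.
\newblock \textit{Ann. Statist.} \textbf{26}, 660--71.

\bibitem[{George et al.(2006)}]{GLX06}
\textsc{George, E. I.}, \textsc{Liang, F.} \& \textsc{Xu, X.} (2006).
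\newblock Improved minimax predictive densities under Kullback--Leibler loss.
\newblock \textit{Ann. Statist.} \textbf{34}, 78--91.

\bibitem[{Hamilton(1982)}]{Hamilton}
\textsc{Hamilton, R. S.} (1982).
\newblock Three-manifolds with positive Ricci curvature.
\newblock \textit{J. Differential Geom.} \textbf{17}, 255--306.

\bibitem[{Maruyama et al.(2023)}]{MKSbook}
\textsc{Maruyama, Y.}, \textsc{Kubokawa, T.} \& \textsc{Strawderman, W. E.} (2023).
\newblock \textit{Stein Estimation}.
\newblock Singapore: Springer.

\bibitem[{Matsuda \& Komaki(2015)}]{MK15}
\textsc{Matsuda, T.} \& \textsc{Komaki, F.} (2015).
\newblock Singular value shrinkage priors for Bayesian prediction.
\newblock \textit{Biometrika} \textbf{102}, 843--54.

\bibitem[{Matsuda et al.(2023)}]{MKS23}
\textsc{Matsuda, T.}, \textsc{Komaki, F.} \& \textsc{Strawderman, W. E.} (2023).
\newblock Double shrinkage priors for a normal mean matrix.
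\newblock arXiv:2311.13137.

\bibitem[{Matsuda \& Strawderman(2022)}]{MS22}
\textsc{Matsuda, T.} \& \textsc{Strawderman, W. E.} (2022).
\newblock Estimation under matrix quadratic loss and matrix superharmonicity.
\newblock \textit{Biometrika} \textbf{109}, 503--19.

\bibitem[{Muirhead(1982)}]{Muirhead}
\textsc{Muirhead, R. J.} (1982).
\newblock \textit{Aspects of Multivariate Statistical Theory}.
\newblock New York: Wiley.

\bibitem[{Stein(1981)}]{Stein81}
\textsc{Stein, C.} (1981).
\newblock Estimation of the mean of a multivariate normal distribution.
\newblock \textit{Ann. Statist.} \textbf{9}, 1135--51.

\bibitem[{Strawderman(1971)}]{Strawderman71}
\textsc{Strawderman, W. E.} (1971).
\newblock Proper Bayes minimax estimators of the multivariate normal mean.
\newblock \textit{Ann. Math. Statist.} \textbf{42}, 385--8.

\bibitem[{Tsukuma(2008)}]{Tsukuma08}
\textsc{Tsukuma, H.} (2008).
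\newblock Admissibility and minimaxity of Bayes estimators for a normal mean matrix.
\newblock \textit{J. Multivariate Anal.} \textbf{99}, 2251--64.

\bibitem[{Tsukuma \& Kubokawa(2017)}]{TK17}
\textsc{Tsukuma, H.} \& \textsc{Kubokawa, T.} (2017).
\newblock Proper Bayes and minimax predictive densities for a matrix-variate normal distribution.
\newblock arXiv:1703.10393.

\end{thebibliography}
\end{document}
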